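\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill\rule{2.5mm}{2.5mm}\medskip}

\begin{document}

\title{The exact regularity needed for the asymptotic expansion of vector-valued Wiener functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tudor and Yoshida obtained the second order expansion of the local density of an $\R^d$-valued sequence of Wiener functionals from $d+3$ Malliavin derivatives of its normalized Stein-Malliavin matrix. We show that any positive fraction of a derivative suffices, in every dimension, and that no separate smoothness assumption on the functionals is then needed. More precisely, if the matrix is bounded in $\D^{s,p}$ with $s\geq0$ and $1<p<\infty$, the exact condition is $sp>d$ for the expansion of the local density and $s>0$ for the expansion in total variation. For $s=0$ the expansion still holds for every Borel set, and we characterize the classes of sets on which it is uniform.
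\end{abstract}

{\bf 2010 AMS Classification Numbers:} 60F05, 60H07, 62E20

\section{Introduction}

An asymptotic expansion refines a limit theorem by identifying the leading part of its error. For smooth test functions, moment bounds are usually enough to justify it. For densities and Borel sets some regularity is required, and on the Wiener space it is measured by Malliavin derivatives. The purpose of this paper is to determine how much regularity is required.

We first recall the framework of Tudor and Yoshida \cite{TY}. Let $(F_N)_{N\geq1}$ be centered $\R^d$-valued functionals of an isonormal process over a Hilbert space $H$. Their Stein-Malliavin matrix $\Lambda(F_N)$ has entries $\langle DF_N^{(i)},D(-L)^{-1}F_N^{(j)}\rangle_H$. Given a positive definite symmetric matrix $C$ and positive numbers $\gamma_N\to0$, put
$$X_N=\gamma_N^{-1}\big(\Lambda(F_N)-C\big).$$
With $\D^{\ell,\infty}=\bigcap_{p>1}\D^{\ell,p}$, the hypotheses of \cite{TY} read as follows, for some $\ell\geq d+3$.
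\begin{description}
\item[{[C1]}] $(F_N,X_N)$ converges in law to a Gaussian vector.
\item[{[C2]}] $(F_N)$ is bounded in $\D^{\ell+1,\infty}$.
\item[{[C3]}] $(X_N)$ is bounded in $\D^{\ell,\infty}$.
\end{description}
Theorems 2 and 3 of \cite{TY} give an explicit function $p_N$ such that, for every $\kappa\geq0$,
\begin{align}
\sup_{x\in\R^d}(1+|x|)^\kappa\,\big|p^\Psi_{F_N}(x)-p_N(x)\big|&=o(\gamma_N),\label{loc}\\
\sup_{f\in\mathcal E_\kappa}\Big|\E f(F_N)-\int fp_N\,dx\Big|&=o(\gamma_N).\label{tv}
\end{align}
Here $p^\Psi_{F_N}$ is the local (truncated) density of $F_N$, and $\mathcal E_\kappa$ is the set of Borel functions with $|f(x)|\leq(1+|x|)^\kappa$.

Expansions that use no derivative of $X_N$ were obtained by Nourdin and Peccati \cite{NP} for half-lines when $d=1$, and by Campese \cite{Ca} for smooth test functions in any dimension. Expansions of higher order appear in \cite{TY2}. Like \cite{TY}, that paper relies on Fourier inversion, so the number of derivatives it uses grows with $d$. Recent work gives expansions of all orders in total variation \cite{MPS,Ma} and optimal rates for densities \cite{ENP,CCL}. It concerns polynomials of bounded degree, for which all Sobolev norms are equivalent and the question of regularity does not arise.

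We prove that {\it \eqref{loc} and \eqref{tv} remain true if} [C2] {\it is deleted and $\ell\geq d+3$ is replaced in} [C3] {\it by any real number $\ell>0$}. Both fail for $\ell=0$. This is a consequence of a complete description on the scale $\D^{s,p}$. Assume [C1] and [C2], and replace [C3] by the boundedness of $(X_N)$ in $\D^{s,p}$, for a single pair $s\geq0$, $1<p<\infty$.
\begin{enumerate}
\item The expansion \eqref{loc} holds for all such sequences, with a suitable truncation exponent, if and only if $sp>d$ (Theorems \ref{T3} and \ref{T4}). When $p>d$, condition [C2] is needed only through the moments of $F_N$. If $\Lambda(F_N)^{-1}$ has bounded moments, the true density may replace the local one.
\item The expansion \eqref{tv} holds for all such sequences if and only if $s>0$ (Theorems \ref{T2} and \ref{T4}). In fact any modulus of continuity of $(X_N)$ under the Ornstein-Uhlenbeck semigroup suffices.
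\item If $s=0$, the expansion holds for each Borel set, and uniformly over convex sets. When non-Gaussian limits are allowed in [C1], a class of sets has this uniformity property for all sequences if and only if it is relatively compact in the Gaussian $L^1$ space (Theorems \ref{T2} and \ref{T4}).
\end{enumerate}

Our proofs do not use characteristic functions. The law of $F_N$ is written as a second order Gaussian Riesz transform of the conditional expectation of $X_N$, and its singular part is controlled by an obstacle problem. This kind of decomposition is due to Ouyang, Spector and Stockdale \cite{OSS}. For Gaussian versions see Guti\'errez and Manfredi \cite{GM}, who also describe a second order version by Chen, Chewi, Lu and Zhang. The idea of combining a weak type estimate with positivity to obtain an $L^1$ bound appears in \cite{DPR}. For the density we integrate by parts with an approximation of $\Lambda(F_N)$ adapted to each scale, in the spirit of \cite{DR}, and close the estimates by a bootstrap, as in \cite{BC}. The inequality $sp>d$ is familiar from the regularity theory of a single density, see \cite{Wa} and \cite{Zh}. Here it is shown to govern the remainder of the expansion.

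Section 2 contains the assumptions and the notation. Section 3 studies the law of $F_N$ and Section 4 its local density. Section 5 gives an application and the examples that prove optimality. The Appendix lists the facts from Malliavin calculus that we use.

\section{Assumptions and notation}

\subsection{The main assumptions}

The components of $F_N$ are centered and belong to $\D^{1,2}$, and $0<\gamma_N\leq1$. Replacing $F_N$ by $C^{-1/2}F_N$ changes $\Lambda(F_N)$ into $C^{-1/2}\Lambda(F_N)C^{-1/2}$, so we take $C=I$ from now on. In proofs we often drop the index $N$ and write
$$u_j=D(-L)^{-1}F^{(j)},\qquad \Lambda=\Lambda(F),\qquad A=\Lambda-I=\gamma X.$$
Let $(P_t)$ be the Ornstein-Uhlenbeck semigroup on the Wiener space. For $s\geq0$ and $1<p<\infty$ we consider the following conditions.
\begin{description}
\item[{[A1]}] $(F_N,X_N)$ converges in law to some pair $(Z_1,Z_2)$.
\item[{[A2]}] $\sup_N\E|F_N|^q<\infty$ for every $q\geq1$.
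\item[{[A3]$_{s,p}$}] $(X_N)$ is bounded in $\D^{s,p}$, where $\D^{0,p}=L^p(\Omega)$.
\item[{[S]}] $\lim_{t\downarrow0}\limsup_{N}\E|P_tX_N-X_N|=0$.
\item[{[N]}] $\Lambda(F_N)$ is a.s. invertible and $\sup_N\E|\Lambda(F_N)^{-1}|^q<\infty$ for every $q\geq1$.
\end{description}
If $s>0$, then [A3]$_{s,p}$ implies [S], by \eqref{stab} in the Appendix. The next observation is standard.

\begin{lemma}\label{mom}
If {\rm[A3]$_{0,p}$} holds for every $p$, then {\rm[A2]} holds.
\end{lemma}
{\bf Proof: } Let $G=F^{(j)}$, $n\geq2$ and $g(x)=\int_0^x(|y|\wedge M)^{2n-2}dy$. By duality,
$$\frac{\E(|G|\wedge M)^{2n}}{2n-1}\leq\E[Gg(G)]=\E[\Lambda_{jj}g'(G)]\leq\|\Lambda_{jj}\|_n\big(\E(|G|\wedge M)^{2n}\big)^{1-1/n}.$$
Rearrange and let $M\to\infty$. \qed

\subsection{The truncation}

Fix $\psi\in C_c^\infty(\R^{d\times d};[0,1])$ equal to $1$ near $0$, and $\delta\in(0,1)$. We set
$$\Psi_N=\psi\big(\gamma_N^{-\delta}(\Lambda(F_N)-I)\big).$$
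The truncation of \cite{TY} has this form. The {\it local density} $p^\Psi_{F_N}$ is the Lebesgue density, when it exists, of the measure $\E[\Psi_N;F_N\in\cdot\,]$.

\subsection{Notation}

Matrices carry the inner product $a:b=\sum a_{ij}b_{ij}$ and the associated norm $|a|$. For a measure $\sigma$, $\|\sigma\|$ is its total variation norm. The symbol $\lesssim$ hides constants that do not depend on $N$, nor on the point $x$ and the scale $r$ of Section 4.

Let $\nu=\phi\,dx$ be the standard Gaussian measure on $\R^d$. Let $\cL=\Delta-x\cdot\nabla$, and let $T_t=e^{t\cL}$, with Mehler kernel $M_t(x,y)$ relative to $\nu$. For a finite measure $\sigma$, the measure $\sigma T_t$ has $\nu$-density $\int M_t(x,\cdot)\sigma(dx)$. Put $\partial_i^*=x_i-\partial_i$. For a vector field $\zeta$, put $\partial^*\zeta=x\cdot\zeta-\dv\zeta$ and $(\nabla\zeta)_{ij}=\partial_i\zeta_j$. The second order Riesz transform is
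$$Rf=\nabla^2(-\cL)^{-1}f=\int_0^\infty\nabla^2T_tf\,dt .$$
By Meyer's inequalities, $R$ and its adjoint $R^*$ are bounded on $L^q(\nu)$ for $1<q<\infty$. For $b\in L^2(\nu;\R^{d\times d})$ we have $R^*b=\sum_{i,j}\partial_i^*\partial_j^*(2-\cL)^{-1}b_{ij}$, and this function has mean zero. Mehler's formula gives
\begin{equation}\label{meh}
\|\nabla T_tf\|_\infty\leq ct^{-1/2}\|f\|_\infty,\qquad \|RT_tf\|_\infty\leq c_t\|f\|_\infty,\qquad RT_t=e^{-2t}T_tR.
\end{equation}

For bounded $G\in\D^{1,2}$ and $f\in C_b^1(\R^d)$, the duality relation yields
\begin{equation}\label{dual}
\E[GF^{(k)}f(F)]=\sum_i\E[G\,\partial_if(F)\Lambda_{ik}]+\E[f(F)\langle DG,u_k\rangle_H].
\end{equation}
Under [A2] the $u_k$ are bounded in every $L^q(\Omega;H)$, and \eqref{dual} extends to bounded $G\in\D^{1,q}$, $q>1$. For a vector field $\zeta$ of class $C_b^1$ we deduce
\begin{equation}\label{stein}
\E[G\,\partial^*\zeta(F)]=\E[G\,A:\nabla\zeta(F)]+\sum_j\E[\zeta_j(F)\langle DG,u_j\rangle_H].
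\end{equation}

\begin{definition}
Assume {\rm[A1]} and {\rm[A3]$_{0,p}$}. We shall see that $Z_1$ has law $\nu$, so that $a(x)=\E[Z_2|Z_1=x]$ belongs to $L^p(\nu)$. The approximate density is
$$p_N=(1+\gamma_NQ)\,\phi,\qquad Q=R^*a.$$
\end{definition}

Conditional expectations of this kind also appear in martingale expansions \cite{My,Yo}. If $a_{jk}(x)=\sum_l\rho_{jk}^lx_l$, as in \cite{TY}, then $Q\phi=-\frac13\sum\rho^l_{jk}\partial_j\partial_k\partial_l\phi$. The Fourier transform of $p_N$ is then
$$e^{-|\lambda|^2/2}\Big(1-\frac{{\tt i}\gamma_N}{3}\sum\rho_{jk}^l\lambda_j\lambda_k\lambda_l\Big),$$
so $p_N$ is the approximate density of \cite{TY}.

\section{Asymptotic behavior of the law}

We begin with the obstacle decomposition, in the form that we need.

\begin{lemma}\label{obst}
Let $b\in L^2(\nu;\R^{d\times d})$ and $\lambda>0$. There exist a Borel set $E$ and a matrix-valued function $g$ such that $|g|\leq\lambda$, $|g|=\lambda$ on $E$, $\lambda\nu(E)\leq\int_E|b|\,d\nu$, and
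$$g=b,\qquad R^*g=R^*b\qquad\mbox{a.e. outside }E.$$
In particular, $\int|g|^2d\nu\leq\lambda\int|b|\,d\nu$.
\end{lemma}
{\bf Proof: } The functional
$$U\mapsto\int\big(\tfrac12|\nabla U|^2+|U|^2+\lambda|U|-b:U\big)d\nu$$
is convex, continuous and coercive on $W^{1,2}(\nu;\R^{d\times d})$. Let $U$ be its minimizer and $E=\{U\neq0\}$. By the sum rule for subdifferentials, there is $g$ with $|g|\leq\lambda$ and $g=\lambda U/|U|$ on $E$, such that $(2-\cL)U=b-g$ weakly. Hence $U\in W^{2,2}(\nu)$.

The first and second derivatives of $U$ vanish a.e. on $\{U=0\}$. So do $b-g=(2-\cL)U$ and $R^*(b-g)=\sum\partial_i^*\partial_j^*U_{ij}$.

Finally, test the equation against $U/(|U|^2+\eta)^{1/2}$. The gradient term is nonnegative, because $U\mapsto(|U|^2+\eta)^{1/2}$ is convex. As $\eta\to0$ we obtain $\int_E(b-g):U/|U|\,d\nu\geq0$, and so $\lambda\nu(E)\leq\int_E|b|\,d\nu$. \qed

Let $\sigma$ be a finite signed measure and $\beta$ a finite matrix-valued measure. We write $\sigma=R^*\beta$ if $\int f\,d\sigma=\int Rf:d\beta$ for all $f\in C_b^\infty(\R^d)$.

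\begin{lemma}\label{reg}
Assume $\sigma=R^*\beta$ and let $t,\eta>0$. For every large enough ball $B$ centered at $0$, the function $b=e^{-2t}\int_BM_t(x,\cdot)\beta(dx)$ belongs to $L^2(\nu)$, and the $\nu$-density of $\sigma T_t$ equals $R^*b+e$ with $\int|e|\,d\nu\leq\eta$.
\end{lemma}
{\bf Proof: } The functions $M_t(x,\cdot)$, $x\in B$, are bounded in $L^2(\nu)$. For bounded Borel $f$ we have $T_tf\in C_b^\infty$, and by \eqref{meh}
$$\int T_tf\,d\sigma=\int b:Rf\,d\nu+\int_{B^c}RT_tf:d\beta.$$
The last term is at most $c_t|\beta|(B^c)\|f\|_\infty$ in absolute value. \qed

The next result describes the law of a single functional, up to an error of order $\|\Lambda-I\|_p^p$.

\begin{prop}\label{lin}
Let $1<p<\infty$. Let $F$ be a centered vector in $\D^{1,2}$ with law $\mu$, and suppose that $\varepsilon=\|A\|_p$ is finite. Put $\beta=\E[A;F\in\cdot\,]$. There is $g\in L^p(\nu;\R^{d\times d})$ such that
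$$\|g\|_{L^p(\nu)}\leq c\varepsilon,\qquad\|\beta-g\nu\|\leq c\varepsilon^p,\qquad\|\mu-(1+R^*g)\nu\|\leq c\varepsilon^p,$$
where $c$ depends only on $p$ and $d$.
\end{prop}
{\bf Proof: } Formula \eqref{stein} with $G=1$ and $\zeta=\nabla(-\cL)^{-1}f$ shows that $\mu-\nu=R^*\beta$. We may assume $\varepsilon>0$. Fix $t>0$ and let $h>0$ be the $\nu$-density of $\mu T_t$. By Lemma \ref{reg}, with a ball of radius at least $1/t$,
$$h=1+R^*b+e,\qquad\int|e|\,d\nu\leq\varepsilon^p.$$
H\"older's inequality gives $|b(y)|^p\leq h(y)^{p-1}\E[|A|^pM_t(F,y)]$, whence
\begin{equation}\label{bh}
\int|b|^ph^{1-p}d\nu\leq\varepsilon^p.
\end{equation}

Apply Lemma \ref{obst} with $\lambda=1$. Put $k=R^*g$ and $K=\int|g|^pd\nu\leq1$. Then $\nu(E)\leq K$ and $\int|k|^pd\nu\lesssim K$, so that $\int_E|k|\,d\nu\lesssim K$. The function $w=h-1-k-e=R^*(b-g)$ has mean zero and vanishes outside $E$. Therefore
\begin{equation}\label{wE}
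\int_Eh\,d\nu=\int_E(1+k+e)\,d\nu\lesssim K+\varepsilon^p,\qquad\int|w|\,d\nu\lesssim K+\varepsilon^p.
\end{equation}
On $\{h>2\}\setminus E$ we have $1<h/2\leq|k|+|e|$, hence $h\leq4|e|+2^{p+1}|k|^p$. Thus the set $E'=E\cup\{h>2\}$ satisfies $\int_{E'}h\,d\nu\lesssim K+\varepsilon^p$. By \eqref{bh} and H\"older's inequality,
\begin{equation}\label{bE}
\int_{E'}|b|\,d\nu\lesssim\varepsilon\,(K+\varepsilon^p)^{1-1/p}.
\end{equation}
Since $|b|=|g|\leq1$ outside $E$, we get from \eqref{bh} and \eqref{bE}
$$K=\nu(E)+\int_{E^c}|b|^pd\nu\leq\int_{E'}|b|\,d\nu+\int_{\{h\leq2\}}|b|^pd\nu\lesssim\varepsilon\,(K+\varepsilon^p)^{1-1/p}+\varepsilon^p.$$
It follows that $K\lesssim\varepsilon^p$. Now \eqref{wE} and \eqref{bE} give
$$\int|h-1-R^*g|\,d\nu\lesssim\varepsilon^p,\qquad\int|b-g|\,d\nu\leq\int_E(|b|+1)\,d\nu\lesssim\varepsilon^p,$$
with constants independent of $t$.

Let $t\to0$ along a sequence for which $g$ converges weakly in $L^p(\nu)$. Then $R^*g$ converges weakly as well, while $h\nu\to\mu$ and $b\nu\to\beta$ against bounded continuous functions. The three bounds pass to the limit by lower semicontinuity. \qed

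To obtain strong convergence we need a second consequence of Lemma \ref{obst}.

\begin{lemma}\label{vit}
Assume $\sigma=R^*\beta$ and $|\sigma|\leq M\nu+\sigma'$, where $M>0$ and $\sigma'$ is a finite positive measure. Then $\|\sigma\|\leq\|\sigma'\|+\|\beta\|+c(M\|\beta\|)^{1/2}$.
\end{lemma}
{\bf Proof: } Let $y=R^*b+e$ be the density of $\sigma T_t$ given by Lemma \ref{reg}, and note that $\int|b|\,d\nu\leq\|\beta\|$. Apply Lemma \ref{obst} with $\lambda=M$. Then
$$\int_E|y|\,d\nu\leq M\nu(E)+\|\sigma'\|\leq\|\beta\|+\|\sigma'\|,\qquad\int_{E^c}|y|\,d\nu\leq\|R^*g\|_{L^2(\nu)}+\eta\leq c(M\|\beta\|)^{1/2}+\eta.$$
Let $\eta$ and $t$ tend to zero. \qed

From now on, $\mu_N$ is the law of $F_N$ and $\beta_N=\E[X_N;F_N\in\cdot\,]$. Under [A3]$_{0,p}$, Proposition \ref{lin} gives $\|\mu_N-\nu\|\lesssim\gamma_N$. In particular $Z_1$ has law $\nu$. The following result transfers condition [S] from the Wiener space to $\R^d$.

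\begin{prop}\label{equi}
Under {\rm[A3]$_{0,p}$} and {\rm[S]}, $\lim_{\tau\downarrow0}\limsup_N\|\beta_N-\beta_NT_\tau\|=0$.
\end{prop}
{\bf Proof: } Let $\xi$ be an entry of $X_N$, and put $Y=P_t\big((-M)\vee\xi\wedge M\big)$. Then
$$\E|\xi-Y|\leq\E|\xi-P_t\xi|+M^{1-p}\E|\xi|^p.$$
By [S], it is enough to prove the assertion for $\sigma=\E[Y;F\in\cdot\,]$, with $t$ and $M$ fixed. We have $|Y|\leq M$ and $\E\|DY\|_H^2\lesssim M^2/t$. Also $\E\|u_j\|_H^2\leq\E(F^{(j)})^2=\E\Lambda_{jj}\lesssim1$. Hence $\langle DY,u_j\rangle_H$ is bounded in $L^1(\Omega)$ uniformly in $N$.

For $f\in C_b^\infty$ let $w=\int_0^\tau T_vf\,dv$. Then $-\cL w=f-T_\tau f$ and $\nabla^2w=Rf-RT_\tau f$. Formula \eqref{stein} with $G=Y$ and $\zeta=\nabla w$ gives
$$\int f\,d(\sigma-\sigma T_\tau)=\E[YA:Rf(F)]-\E[YA:RT_\tau f(F)]+\sum_j\E[\partial_jw(F)\langle DY,u_j\rangle_H].$$
By Mehler's formula and \eqref{meh}, the last two terms add up to $\int f\,d\sigma''$, where $\sigma''$ is a measure with $\|\sigma''\|\lesssim c_\tau\gamma_N+\sqrt\tau$. So $\sigma-\sigma T_\tau-\sigma''=R^*\beta$, where $\beta=\E[YA;F\in\cdot\,]$ satisfies $\|\beta\|\lesssim\gamma_N$. Moreover,
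$$|\sigma-\sigma T_\tau-\sigma''|\leq2M\nu+M|\mu_N-\nu|+M|\mu_NT_\tau-\nu|+|\sigma''|.$$
Lemma \ref{vit} yields $\limsup_N\|\sigma-\sigma T_\tau\|\lesssim\sqrt\tau$. \qed

\begin{theorem}\label{T1}
Assume {\rm[A1]} and {\rm[A3]$_{0,p}$} for some $p>1$. Then
$$\mu_N=(1+\gamma_Nk_N)\,\nu+\varrho_N,\qquad\|\varrho_N\|=O(\gamma_N^p),$$
where $k_N\to Q$ weakly in $L^p(\nu)$. If {\rm[S]} also holds, then $k_N\to Q$ in $L^q(\nu)$ for every $q<p$.
\end{theorem}
{\bf Proof: } Proposition \ref{lin} gives the decomposition with $k_N=R^*g_N$, where $(g_N)$ is bounded in $L^p(\nu)$ and $\|\beta_N-g_N\nu\|\lesssim\gamma_N^{p-1}$. Realize the convergence in [A1] almost surely by Skorokhod's theorem, and use the uniform integrability of $(X_N)$. We obtain
\begin{equation}\label{bl}
\sup\Big\{\Big|\int f\,d\beta_N-\int fa\,d\nu\Big|:\ \|f\|_\infty+{\rm Lip}(f)\leq1\Big\}\to0.
\end{equation}
Hence $g_N\to a$ and $k_N\to Q$ weakly in $L^p(\nu)$.

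By \eqref{bl} and \eqref{meh}, $\|(\beta_N-a\nu)T_\tau\|\to0$ for each $\tau>0$. Also $T_\tau a\to a$ in $L^1(\nu)$ as $\tau\to0$. Under [S], Proposition \ref{equi} now gives $\|\beta_N-a\nu\|\to0$. Thus $g_N\to a$ in $L^1(\nu)$, and so in $L^q(\nu)$ for $1<q<p$. It remains to apply $R^*$. \qed

\begin{theorem}\label{T2}
Assume {\rm[A1]} and {\rm[A3]$_{0,p}$} for some $p>1$. Let $\kappa\geq0$, and if $\kappa>0$ assume {\rm[A2]}. Then
\begin{equation}\label{class}
\sup_{f\in\mathcal F}\Big|\E f(F_N)-\int fp_N\,dx\Big|=o(\gamma_N)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $\mathcal F\subset\mathcal E_\kappa$ is relatively compact in $L^1(\nu)$.
\item[(b)] $\mathcal F=\mathcal E_\kappa$ and {\rm[S]} holds. This is the case under {\rm[A3]$_{s,p}$} for any $s>0$.
\end{enumerate}
\end{theorem}
{\bf Proof: } Under [A2] the moments of $|\varrho_N|\leq\mu_N+(1+|k_N|)\nu$ are bounded. By H\"older's inequality, $\int(1+|x|)^\kappa d|\varrho_N|\lesssim\gamma_N^{p(1-\eta)}$ for every $\eta\in(0,1)$, and this is $o(\gamma_N)$ for small $\eta$. For $\kappa=0$ the same conclusion is immediate without [A2].

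It remains to show that $\int f(k_N-Q)\,d\nu\to0$ uniformly on $\mathcal F$. In case (a), $\mathcal F$ is dominated by a function lying in every $L^q(\nu)$, so it is relatively compact in $L^{p/(p-1)}(\nu)$. Weak convergence is uniform on such sets. In case (b), use the strong convergence in Theorem \ref{T1} with some $q\in(1,p)$. \qed

\begin{remark}
\begin{itemize}
\item Case (a) involves no smoothness of $X_N$, and the law of $F_N$ need not be absolutely continuous. It applies to each bounded Borel function. By Blaschke's selection theorem, it also applies to the class of indicators of convex Borel sets.
\item If $(X_N)$ is bounded in $L^2$, then {\rm[S]} holds whenever the tails of the chaos expansions of the $X_N$ are uniformly small in $L^2$. This condition is commonly checked in the course of proving {\rm[C1]}.
\item By tightness, every subsequence has a further subsequence that satisfies {\rm[A1]}. Under {\rm[A2]}, case (a) gives $\int\mathsf hQ\,d\nu=\lim\gamma_N^{-1}\E\mathsf h(F_N)$ for each nonconstant Hermite polynomial $\mathsf h$, and these numbers determine $Q$. So {\rm[A1]} may then be replaced by the existence of these limits.
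\end{itemize}
\end{remark}

\section{The local density}

Throughout this section we assume [A2] and [A3]$_{s,p}$ with $sp>d$, and that one of the following holds.
\begin{description}
\item[{[L1]}] $p>d$ and $(1-\delta)(s\wedge1)p>d$.
\item[{[L2]}] $p\leq d$, $(F_N)$ is bounded in $\D^{d+3,\infty}$, and $(1-\delta)p>1+(d+2)\delta$.
\end{description}
The inequalities on $\delta$ are satisfied for all small $\delta$, and both imply $(1-\delta)p>1$. Decreasing $s$, we may assume $s\leq1$ under [L1] and $s\leq d$ under [L2].

Let $B(x,r)=x+[-r,r]^d$. Take an even $\rho^0\in C_c^\infty((-\frac12,\frac12))$ with integral $1$ whose moments of orders $1,\dots,k$ vanish. Put $\rho(y)=\prod_j\rho^0(y_j)$ and $\rho_r=r^{-d}\rho(\cdot/r)$. The function $\rho^0-\frac12\rho^0(\cdot/2)$ is the $(k+1)$-th derivative of a test function. Changing one factor at a time, we get
$$\rho_1-\rho_2=\dv\zeta,\qquad\zeta_j=\partial_j^k\xi_j,$$
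with $\xi_j$ smooth and supported in $B(0,1)$. For $0<r\leq1$, the field $\zeta_{x,r}(y)=r^{1-d}\zeta((y-x)/r)$ is supported in $B(x,r)$, and
\begin{equation}\label{zeta}
\dv\zeta_{x,r}=(\rho_r-\rho_{2r})(\cdot-x),\qquad|\zeta_{x,r}|\lesssim r^{1-d},\qquad|\nabla\zeta_{x,r}|\lesssim r^{-d}.
\end{equation}
Unless otherwise stated, $k=d+1$. We also set, for $0<\eta\leq\infty$,
$$V_\eta(r)=\sup_xP\big(F\in B(x,r),\ |A|\leq\eta\big).$$

\begin{prop}\label{scale}
There is $\alpha>0$ such that, for large $N$, the local density exists, is bounded uniformly in $N$, and
\begin{equation}\label{key}
\big|\E[\Psi_N\,\partial^*\zeta_{x,r}(F_N)]\big|\lesssim\gamma_Nr^\alpha,\qquad x\in\R^d,\ 0<r\leq1.
\end{equation}
Under {\rm[N]}, the same is true with $\Psi_N$ replaced by $1$.
\end{prop}
{\bf Proof under [L1]: } Fix $p_1$ with $d/s<p_1<(1-\delta)p$, and put $\alpha=s-d/p_1$. Let $X^r$ be the approximation \eqref{appr} of $X$ with $n=1$, and let $A^r=\gamma X^r$. Put
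$$Y_r=|X-X^r|+r|X^r|+r\|DX^r\|_H,\qquad\Theta=1+|F|+\sum_j\|u_j\|_H.$$
Then $\|Y_r\|_p\lesssim r^s$, and $\Theta$ is bounded in every $L^q(\Omega)$.

\smallskip
{\it Step 1: an identity.} Let $\theta$ be a smooth function on $\R^{d\times d}$ such that $\theta$ and $b(a)=\theta(a)(I+a)^{-1}$ are smooth and bounded, with bounded gradients. We have
$$\Lambda b(A^r)=\theta(A^r)I+(A-A^r)b(A^r),\qquad b(A^r)=\theta(A^r)I-A^rb(A^r).$$
Write $z=\zeta_{x,r}$. Apply \eqref{dual} with $G=b_{kj}(A^r)$ and $f=z_j$, and sum over $j$ and $k$. With the two relations above, this gives
\begin{align}
\E[\theta(A)\partial^*z(F)]={}&\E\big[(\theta(A)-\theta(A^r))\,\partial^*z(F)\big]+\E\big[F\cdot A^rb(A^r)z(F)\big]\nonumber\\
&+\E\big[(A-A^r)b(A^r):\nabla z(F)\big]+\sum_{j,k}\E\big[z_j(F)\langle Db_{kj}(A^r),u_k\rangle_H\big].\label{id}
\end{align}

\smallskip
{\it Step 2: the estimate at one scale.} Let $\eta\leq1$ and let $\theta$ be supported in $\{|a|\leq\eta/2\}$. We take $\theta$ either independent of $N$, or equal to $\psi(\gamma^{-\delta}\cdot)$ with $N$ large. We claim that
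\begin{equation}\label{one}
\big|\E[\theta(A)\partial^*\zeta_{x,r}(F)]\big|\lesssim\gamma\,r^{s-d}\big(V_\eta(r)+r^d\big)^{1-1/p_1}.
\end{equation}
By \eqref{zeta}, the four integrands in \eqref{id} are bounded by a constant times $\gamma r^{-d}\Theta Y_rJ\,1_{\Omega'}$, where
$$\Omega'=\{F\in B(x,r)\}\cap\{|A|\wedge|A^r|\leq\eta/2\}.$$
Here $J=1$ if $\theta$ does not depend on $N$. Otherwise $J=1+\gamma^{-\delta}1_{\{|A|\vee|A^r|\geq c\gamma^\delta\}}$, because $\psi$ is constant near $0$.

The event in the definition of $J$ has probability $\lesssim\gamma^{(1-\delta)p}$, so $J$ is bounded in $L^{(1-\delta)p/\delta}$. Since $\frac1p+\frac{\delta}{(1-\delta)p}=\frac1{(1-\delta)p}<\frac1{p_1}$, we obtain $\|\Theta Y_rJ\|_{p_1}\lesssim r^s$. Also
$$P(\Omega')\leq V_\eta(r)+P(|A-A^r|>\eta/2)\lesssim V_\eta(r)+r^{sp}\leq V_\eta(r)+r^d.$$
H\"older's inequality gives \eqref{one}. This step is valid for any $k\geq0$.

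\smallskip
{\it Step 3: small cubes.} Here we take $k=0$ and $\rho^0\geq0$ with $\rho^0(0)>0$. Suppose that $V_\eta(r)\lesssim r^m$ for some $\eta\leq1$ and $m\in[0,d]$. This is trivially true for $\eta=1$ and $m=0$. Fix a smooth $\theta$ with values in $[0,1]$, equal to $1$ on $\{|a|\leq\eta/4\}$ and supported in $\{|a|\leq\eta/2\}$.

By H\"older's inequality, $|\E[\theta(A)F\cdot\zeta_{x,r}(F)]|\lesssim r^{1-d}V_\eta(r)^{1-1/p_1}$. Together with \eqref{zeta} and \eqref{one}, this gives
$$\big|\E[\theta(A)(\rho_r-\rho_{2r})(F-x)]\big|\lesssim r^{s-d+m(1-1/p_1)}\leq r^{m-d+\alpha}.$$
Let $m'=d\wedge(m+\alpha/2)$. Summing over dyadic scales between $r$ and $1$, we get $\E[\theta(A)\rho_r(F-x)]\lesssim r^{m'-d}$ for dyadic $r$. Hence $V_{\eta/4}(r)\lesssim r^{m'}$.

After finitely many iterations we reach an $\eta>0$ with $V_\eta(r)\lesssim r^d$. For large $N$, the function $\psi(\gamma^{-\delta}\cdot)$ is supported in $\{|a|\leq\eta/2\}$. So the local density exists and is uniformly bounded, and \eqref{one} becomes \eqref{key}.

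\smallskip
{\it Step 4: condition} [N]. Let $0<2\varepsilon<\alpha$. Take $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,2\sqrt d]$. Put $\theta(a)=\chi(r^\varepsilon|(I+a)^{-1}|)$, and $\theta(a)=0$ when $I+a$ is singular. Then $|b|+|\nabla b|+|\nabla\theta|\lesssim r^{-2\varepsilon}$, so \eqref{id} is $\lesssim\gamma r^{s-2\varepsilon-d}V_\infty(r)^{1-1/p_1}$ in absolute value.

Moreover, $\theta(A)\neq1$ forces both $|A|>1/2$ and $|\Lambda^{-1}|>r^{-\varepsilon}$. By H\"older's inequality and [N],
$$\big|\E[(1-\theta(A))\partial^*\zeta_{x,r}(F)]\big|\lesssim r^{-d}P(|A|>1/2)^{1/p}\,\big\|\Theta1_{\{|\Lambda^{-1}|>r^{-\varepsilon}\}}\big\|_{p/(p-1)}\lesssim\gamma r.$$
Thus \eqref{one} holds with $\theta=1$, $\eta=\infty$ and $s-2\varepsilon$ in place of $s$. Step 3 then applies without truncation, with $\alpha-2\varepsilon$ in place of $\alpha$. \qed

\noindent{\bf Proof under [L2]: } Now $A$ and the $u_j$ are bounded in $\D^{d+2,\infty}$. Fix a smooth $\theta$ equal to $1$ on $\{|a|\leq1/4\}$ and supported in $\{|a|\leq1/2\}$, and let $b(a)=\theta(a)(I+a)^{-1}$. If $G\in\D^{1,q}$ vanishes on $\{|A|>1/4\}$, then duality gives $\E[G\,\partial_jf(F)]=\E[f(F)H_j(G)]$, where
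$$H_j(G)=\sum_i\Big(G\,b_{ij}(A)F^{(i)}-\langle D(G\,b_{ij}(A)),u_i\rangle_H\Big).$$
By locality of $D$, the variable $H_j(G)$ vanishes a.s. where $G$ does. By iteration, for every derivative $\partial^{\mathbf n}$ of order $|\mathbf n|\leq k$ and for $1<q_1<q$,
\begin{equation}\label{ibp}
\E[G\,\partial^{\mathbf n}f(F)]=\E[f(F)H_{\mathbf n}(G)],\qquad\|H_{\mathbf n}(G)\|_{q_1}\lesssim\|G\|_{k,q}.
\end{equation}
Take $\mathbf n=(1,\dots,1)$, take for $f$ an iterated primitive of a test function, and take for $G$ a smooth cutoff of $A$. This gives $V_{1/8}(r)\lesssim r^d$. In particular, the local density exists and is uniformly bounded for large $N$.

Let $f$ be an entry of $\zeta_{x,r}$ or of $\nabla\zeta_{x,r}$. It is a derivative of order $k$ of a function that is supported in $B(x,r)$ and is $\lesssim r^{k-d}$. So, if $G$ vanishes on $\{|A|>1/8\}$, H\"older's inequality and \eqref{ibp} give the two bounds
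\begin{equation}\label{two}
|\E[Gf(F)]|\lesssim r^{-d/q_1}\|G\|_{q_1},\qquad|\E[Gf(F)]|\lesssim r^{k-d/q_1}\|G\|_{k,q}.
\end{equation}
By \eqref{stein}, it suffices to estimate $\E[Gf(F)]$ for $G=\Psi A$ and for $G=\langle D\Psi,u_j\rangle_H$. Fix a smooth $\chi$ equal to $1$ near $0$ and supported in $\{|a|\leq1/8\}$. With $X^r$ given by \eqref{appr} for $n=k$, write
$$\Psi A=\gamma\chi(A)(X-X^r)+\gamma\chi(A)X^r+(\Psi-\chi(A))A.$$
Choose $d/s<q_1<q<p$. By \eqref{appr} and the two bounds in \eqref{two}, the first two terms contribute $\lesssim\gamma r^{s-d/q_1}$.

The third term and $\langle D\Psi,u_j\rangle_H$ vanish, with their derivatives, outside $\{c\gamma^\delta\leq|A|\leq1/8\}$. This event has probability $\lesssim\gamma^{(1-\delta)p}$. Their derivatives up to order $k$ are bounded by $\gamma^{-(d+2)\delta}$ times variables that are bounded in every $L^q$. Since $(1-\delta)p-(d+2)\delta>1$, their $\D^{k,q}$ norms are $\lesssim\gamma$ when $q$ is close to $1$. By the second bound in \eqref{two}, used with this new $q$, they contribute $\lesssim\gamma r$. This proves \eqref{key}.

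Under [N], the matrix $\Lambda^{-1}$ is bounded in $\D^{d+2,\infty}$. The same argument then works with $\theta$, $\chi$ and $\Psi$ all equal to $1$. \qed

We can now prove the main result.

\begin{theorem}\label{T3}
Assume {\rm[A1]}, {\rm[A2]} and {\rm[A3]$_{s,p}$} with $sp>d$, and assume {\rm[L1]} or {\rm[L2]}. Then $p_N$ and, for large $N$, $p^\Psi_{F_N}$ have continuous versions, and for every $\kappa\geq0$
$$\sup_{x\in\R^d}(1+|x|)^\kappa\,\big|p^\Psi_{F_N}(x)-p_N(x)\big|=o(\gamma_N).$$
If {\rm[N]} also holds, the same is true for the density of $F_N$ itself.
\end{theorem}
{\bf Proof: } Put $m=p^\Psi_{F_N}-\phi$ and $e_N=\gamma^{-1}m-Q\phi$. We have $P(\Psi\neq1)\lesssim\gamma^{(1-\delta)p}$ with $(1-\delta)p>1$. So [A2] gives $\E[(1+|F|)^\kappa(1-\Psi)]=o(\gamma)$. By Theorem \ref{T2}(b),
\begin{equation}\label{L1}
\int(1+|y|)^\kappa|e_N(y)|\,dy\to0,\qquad\int(1+|y|)^\kappa|m(y)|\,dy\lesssim\gamma\qquad\mbox{for all }\kappa.
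\end{equation}
Since $\int\partial^*\zeta_{x,r}\,d\nu=0$, it follows from \eqref{zeta} that
$$(\rho_r-\rho_{2r})*m(x)=\int y\cdot\zeta_{x,r}(y)\,m(y)\,dy-\E[\Psi\,\partial^*\zeta_{x,r}(F)].$$
We may assume $\alpha\leq1/2$ in \eqref{key}. Let $n=2d$. By H\"older's inequality and \eqref{L1}, the integral on the right is at most a constant times
$$r^{1/2}\Big(\int|y|^n|m|^ndy\Big)^{1/n}\lesssim r^{1/2}\gamma^{1/n}\|m\|_\infty^{1-1/n}.$$
Therefore
\begin{equation}\label{dy}
\|(\rho_r-\rho_{2r})*m\|_\infty\lesssim r^\alpha\big(\gamma+\gamma^{1/n}\|m\|_\infty^{1-1/n}\big).
\end{equation}
Also $\|\rho_1*m\|_\infty\lesssim\gamma$ by \eqref{L1}. Summing over dyadic $r$ gives $\|m\|_\infty\lesssim\gamma+\gamma^{1/n}\|m\|_\infty^{1-1/n}$. As $\|m\|_\infty$ is finite by Proposition \ref{scale}, we conclude that $\|m\|_\infty\lesssim\gamma$.

Returning to \eqref{dy}, we obtain $\|m-\rho_r*m\|_\infty\lesssim\gamma r^\alpha$ for dyadic $r$. The function $Q\phi$ is the $L^1$ limit of $\gamma^{-1}m$, so $\|Q\phi-\rho_r*(Q\phi)\|_\infty\lesssim r^\alpha$. In particular $m$ and $Q\phi$ have continuous versions, and for every $\kappa'\geq0$
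$$|e_N(x)|\lesssim r^\alpha+r^{-d}(1+|x|)^{-\kappa'}\int(1+|y|)^{\kappa'}|e_N(y)|\,dy.$$
Given $\varepsilon\in(0,1)$, take a dyadic $r\leq1$ within a factor $2$ of $\varepsilon(1+|x|)^{-\kappa/\alpha}$, and take $\kappa'=\kappa+\kappa d/\alpha$. By \eqref{L1},
$$\limsup_N\ \sup_x\,(1+|x|)^\kappa|e_N(x)|\lesssim\varepsilon^\alpha.$$
Let $\varepsilon\to0$. Under [N] the same proof applies with $\Psi=1$. \qed

\begin{corollary}\label{cor}
Assume {\rm[A1]}, and assume that $(X_N)$ is bounded in $\D^{\ell,\infty}$ for some real $\ell>0$. Then \eqref{loc} and \eqref{tv} hold for every $\kappa\geq0$ and every $\delta\in(0,1)$.
\end{corollary}
{\bf Proof: } Lemma \ref{mom} gives [A2], and [L1] holds with $s=\ell$ for large $p$. Apply Theorems \ref{T2} and \ref{T3}. \qed

\begin{remark}
The smoothness of $F_N$ required in {\rm[L2]} is weaker than {\rm[C2]}. So Theorem \ref{T3} covers the whole range $sp>d$ in the setting of \cite{TY}. We do not know whether this smoothness can also be dropped when $p\leq d$. The endpoint $p=1$, which lies outside the scale considered here, is not treated.
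\end{remark}

\section{Examples}

We first apply Corollary \ref{cor} to a sequence with little smoothness. We then show that none of our thresholds can be lowered.

\subsection{A rough perturbation of a sequence in Wiener chaos}

Let $(G_N)$ be a centered sequence in a fixed finite sum of Wiener chaoses. Assume that it satisfies [A1] and [A3]$_{0,2}$, with correction $Q_0$. By hypercontractivity, $G_N$ and $\gamma_N^{-1}(\Lambda(G_N)-I)$ are bounded in every $\D^{n,\infty}$. Let $(Y_N)$ be centered and bounded in $\D^{1+\ell,\infty}$ for some $\ell>0$, and suppose that $(G_N,Y_N)$ converges in law to $(Z_1,Y)$. Put
$$F_N=G_N+\gamma_NY_N.$$
Since $\Lambda$ is a quadratic expression in $F_N$, the sequence $(X_N)$ is bounded in $\D^{\ell,\infty}$. For $f\in C_c^\infty$, Taylor's formula gives
$$\gamma_N^{-1}\Big(\E f(F_N)-\int f\,d\nu\Big)\to\int fQ_0\,d\nu+\E[Y\cdot\nabla f(Z_1)].$$
This identifies $Q$ along any subsequence that satisfies [A1]. Hence \eqref{loc} and \eqref{tv} hold with
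$$Q\phi=Q_0\phi-\dv\big(\E[Y|Z_1=\cdot\,]\,\phi\big).$$
This is the usual perturbation formula \cite{SY}. We obtain it from $1+\ell$ derivatives of $Y_N$, where [C2] asks for $d+4$.

\subsection{Optimality of the assumptions}

\begin{theorem}\label{T4}
In every dimension $d$ there exist sequences that are bounded in all the spaces $\D^{n,\infty}$, satisfy {\rm[N]}, and have the following respective properties.
\begin{enumerate}
\item[(a)] {\rm[C1]} holds with $Z_2\neq0$, and {\rm[A3]$_{s,p}$} holds for all pairs with $sp\leq d$. But \eqref{loc} fails for $\kappa=0$, whatever the truncation $0\leq\Psi_N\leq1$.
\item[(b)] {\rm[C1]} holds with $Z_2\neq0$, and {\rm[A3]$_{0,p}$} holds for all $p$. But \eqref{tv} fails for $\kappa=0$.
\item[(c)] Given $\mathcal F\subset\mathcal E_0$ that is not relatively compact in $L^1(\nu)$, {\rm[A1]} holds and {\rm[A3]$_{0,p}$} holds for all $p$. But \eqref{class} fails.
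\end{enumerate}
\end{theorem}
{\bf Proof: } Let $Z$ be a standard Gaussian vector in the first chaos, and let $(\mathbf e_i)$ be the canonical basis of $\R^d$. Given $v_N\in C_c^\infty(\R^d;\R^d)$, let $\mathsf J_N$ be its Jacobian matrix, put $\bar v_N=v_N-\int v_N\,d\nu$, and define
$$F_N=Z+\gamma_N\bar v_N(Z).$$
Let $S=(1-\cL)^{-1}$. This operator is bounded on $C_b^n$ and on the Gaussian Sobolev spaces, and it is compact on $L^2(\nu)$. Since $\nabla(-\cL)^{-1}=S\nabla$, we have
$$\Lambda(F_N)=\big[(I+\gamma_N\mathsf J_N)(I+\gamma_NS\mathsf J_N)^T\big](Z).$$
For fixed $N$ and small $\gamma$, the map $x\mapsto x+\gamma\bar v_N(x)$ is a diffeomorphism, and it is a translation outside a compact set. By the change of variables formula, the image of $\nu$ has a continuous density $\phi-\gamma\dv(\bar v_N\phi)+o(\gamma)$, both uniformly and in $L^1(dx)$. We can therefore choose $\gamma_N\to0$ so small that
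\begin{itemize}
\item $\gamma_N\|\bar v_N\|_{C_b^N}\leq1/N$ and $|\Lambda(F_N)-I|\leq1/2$;
\item $X_N=(\mathsf J_N+S\mathsf J_N^T)(Z)$, up to a smooth function of $Z$ with $C_b^N$ norm at most $1/N$;
\item the density of $F_N$ is $(1+\gamma_N\partial^*\bar v_N)\phi+o(\gamma_N)$, uniformly and in $L^1(dx)$.
\end{itemize}
Then $(F_N)$ is bounded in every $\D^{n,\infty}$ and satisfies [N]. It remains to choose $v_N$.

\smallskip
(a) Take $v\in C_c^\infty(\R^d;\R^d)$ with $v(x)=x$ near $0$, and $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ near $0$. Put
$$v_N(x)=N^{-1}v(Nx)+\chi(x/N)(x_1^2-1)\mathbf e_1.$$
Evaluated at $Z$, the Jacobian of the first term has $\D^{n,p}$ norm $O(N^{n-d/p})$ for integers $n\geq0$. By \eqref{interp}, its $\D^{s,p}$ norm is $O(N^{s-d/p})$. This is bounded when $sp\leq d$, and it tends to $0$ when $s=0$. The Jacobian of the second term converges to $2x_1\mathbf e_1\otimes\mathbf e_1$ in all Gaussian Sobolev spaces.

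Hence [C1] holds with $Z_2=3Z^{(1)}\mathbf e_1\otimes\mathbf e_1$, and $Q(x)=x_1^3-3x_1$. We have $Q(0)=0$, whereas $\partial^*\bar v_N(0)=-d$. So the density of $F_N$ at $0$ equals
$$p_N(0)-\big(d\,\phi(0)+o(1)\big)\gamma_N.$$
Both this density and $p_N$ are continuous, and every local density is a.e. at most the true one. Thus \eqref{loc} fails, even with an essential supremum.

\smallskip
(b) Let $\omega$ be the $1$-periodic function that coincides on $(0,1)$ with the standard normal quantile function. Put $w_N(x)=\mathbf e_1\int_0^{x_1}\omega(Ny)\,dy$. Since $\omega$ has mean zero, $|w_N|\lesssim1/N$.

The functions $\omega(Nx_1)$ are bounded in every $L^p(\nu)$, and they tend to $0$ weakly. So $S[\omega(Nx_1)]\to0$ in $L^2(\nu)$. By equidistribution, $(Z,\omega(NZ^{(1)}))$ converges in law to $(Z,\xi)$, where $\xi$ is standard normal and independent of $Z$.

Choose $v_N\in C_c^\infty$ within $1/N$ of $w_N$ in $W^{1,N}(\nu)$. Then $(X_N)$ is bounded in every $L^p$, and [C1] holds with $Z_2=\xi\,\mathbf e_1\otimes\mathbf e_1$. Hence $Q=0$. On the other hand, $\partial^*\bar v_N+\omega(Nx_1)\to0$ in $L^1(\nu)$, so that
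$$\gamma_N^{-1}\|\mu_N-p_N\,dx\|\to\E|\xi|=\sqrt{2/\pi}.$$

\smallskip
(c) There are $f_N\in\mathcal F$ that converge weakly in $L^2(\nu)$ to some $f$ with $|f|\leq1$, and satisfy $\inf_N\|f_N-f\|_{L^2(\nu)}>0$. By Meyer's inequalities, $w_N=\nabla(-\cL)^{-1}(f_N-f)$ is bounded in every $W^{1,p}(\nu)$. Choose $v_N$ as in (b). Then $(X_N)$ is bounded in every $L^p$, and [A1] holds after passing to a subsequence.

We have $\partial^*w_N=f_N-f-\int(f_N-f)\,d\nu$ and $\int w_N\,d\nu=\int x\,(f_N-f)\,d\nu\to0$. Therefore $\partial^*\bar v_N-(f_N-f)\to0$ in $L^2(\nu)$. Theorem \ref{T2}(a), applied to fixed bounded functions, shows that $Q=0$. But
$$\gamma_N^{-1}\Big(\E f_N(F_N)-\int f_N\,d\nu\Big)=\int f_N(f_N-f)\,d\nu+o(1)=\|f_N-f\|^2_{L^2(\nu)}+o(1),$$
and this does not tend to zero. \qed

\section{Appendix: Facts from Malliavin calculus}

We refer to \cite{Nu,Wa} for the definitions and for the facts in this paragraph. For $s\geq0$ and $1<p<\infty$, the space $\D^{s,p}$ has norm $\|G\|_{s,p}=\|(I-L)^{s/2}G\|_p$. For integer $s$, Meyer's inequalities state that this norm is equivalent to $\sum_{j\leq s}\|D^jG\|_p$. The operator $D$ is bounded from $\D^{s+1,p}$ to $\D^{s,p}(H)$, and $D(-L)^{-1}$ is bounded from $\D^{s,p}$ to $\D^{s+1,p}(H)$. Products and inner products are continuous on $\D^{s,\infty}$. The derivative is local: $DG=0$ a.s. on $\{G=0\}$. For centered $F\in L^2(\Omega)$ and $G\in\D^{1,2}$, the duality relation reads
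$$\E[FG]=\E\langle DG,D(-L)^{-1}F\rangle_H.$$

The semigroup $e^{-t}P_t$ is analytic on $L^p(\Omega)$. The standard estimates for fractional powers of its generator (see \cite{Lu}) give, for $0<t\leq1$, $0\leq s\leq n$ and integer $n\geq1$,
\begin{align}
\|P_tG-G\|_p&\leq c\,t^{(s\wedge1)/2}\|G\|_{s,p},\qquad\|P_tG\|_{n,p}\leq c\,t^{(s-n)/2}\|G\|_{s,p},\label{stab}\\
\|G\|_{s,p}&\leq c\,\|G\|_p^{1-s/n}\|G\|_{n,p}^{s/n}.\label{interp}
\end{align}
They also show that, for $0<r\leq1$, the variable $G^r=G-(I-e^{-r^2}P_{r^2})^nG$ satisfies
\begin{equation}\label{appr}
\|G^r\|_p\leq c\|G\|_p,\qquad\|G-G^r\|_p\leq c\,r^s\|G\|_{s,p},\qquad\|G^r\|_{n,p}\leq c\,r^{s-n}\|G\|_{s,p}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{BC} V. Bally and L. Caramellino (2011): Riesz transform and integration by parts formulas for random variables. Stochastic Process. Appl. 121, 1332--1355.

\bibitem{Ca} S. Campese (2013): Optimal convergence rates and one-term Edgeworth expansions for multidimensional functionals of Gaussian fields. ALEA 10, 881--919.

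\bibitem{CCL} H. Chen, Y. Chen and Y. Liu (2026): Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors. arXiv:2609.07066.

\bibitem{DR} A. Debussche and M. Romito (2014): Existence of densities for the 3D Navier-Stokes equations driven by Gaussian noise. Probab. Theory Related Fields 158, 575--596.

\bibitem{DPR} G. De Philippis and F. Rindler (2016): On the structure of $\mathcal A$-free measures and applications. Ann. of Math. 184, 1017--1039.

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati (2025): Optimal local central limit theorems on Wiener chaos. arXiv:2511.21496.

\bibitem{GM} C. E. Guti\'errez and J. Manfredi (2026): A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms. arXiv:2610.26478.

\bibitem{Lu} A. Lunardi (2018): Interpolation Theory. Third edition, Edizioni della Normale.

\bibitem{Ma} P. Mansanarez (2026): Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528.

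\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan (2025): Edgeworth expansion on Wiener chaos. arXiv:2510.14002.

\bibitem{My} P. A. Mykland (1992): Asymptotic expansions and bootstrapping distributions for dependent variables: a martingale approach. Ann. Statist. 20, 623--654.

\bibitem{NP} I. Nourdin and G. Peccati (2009): Stein's method and exact Berry-Esseen asymptotics for functionals of Gaussian fields. Ann. Probab. 37, 2231--2261.

\bibitem{Nu} D. Nualart (2006): The Malliavin Calculus and Related Topics. Second edition, Springer.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale (2026): A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.

\bibitem{SY} Y. Sakamoto and N. Yoshida (2003): Asymptotic expansion under degeneracy. J. Japan Statist. Soc. 33, 145--156.

\bibitem{TY} C. A. Tudor and N. Yoshida (2017): Asymptotic expansion for vector-valued sequences of random variables with focus on Wiener chaos. arXiv:1712.03123.

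\bibitem{TY2} C. A. Tudor and N. Yoshida (2019): High order asymptotic expansion for Wiener functionals. arXiv:1909.09019.

\bibitem{Wa} S. Watanabe (1993): Fractional order Sobolev spaces on Wiener space. Probab. Theory Related Fields 95, 175--198.

\bibitem{Yo} N. Yoshida (1997): Malliavin calculus and asymptotic expansion for martingales. Probab. Theory Related Fields 109, 301--342.

\bibitem{Zh} H. Zhang (2026): Boundedness of the density of Wiener functionals with low regularity. arXiv:2610.33578.

\end{thebibliography}

\end{document}
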